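\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\F}{\mathbb F}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{On the reliability of relative facts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Cavalcanti, Di Biagio and Rovelli have defended relative facts against a GHZ-like argument on the ground that, in any one run, only one of the conflicting constraints is checked and carried over to other observers by cross-perspective links. Here we give an argument in which one observer checks all the Born-rule constraints in every run, and we determine exactly how many links survive it. Suppose that any $r$ of a friend's $n$ records are certain to pass a test of preservation, and that each record suffers a state-independent disturbance of at most $\Theta$. The best probability that can be guaranteed for $m$ of Wigner's readings to match the friend's outcomes is $1$ if $m\le 2r$, and otherwise $1-\sin[(m-r)\Theta]$, until this reaches zero. Almost all links can therefore be forced to fail at arbitrarily small disturbance, with no assumption of locality or free choice. We also prove a general consistency theorem: if the dynamics changes at most $k$ records at once, the Born rule allows every link to fail with probability at most $k\Theta$.
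\end{abstract}

\maketitle

In \cite{CDR}, Cavalcanti, Di Biagio and Rovelli answer the claim of Lawrence, Markiewicz and \.Zukowski \cite{LMZ} that Relational Quantum Mechanics (RQM) \cite{Rovelli} implies four incompatible GHZ constraints. They point out that each constraint calls for different measurements by an external observer, Wigner. The constraint that he does check can be transferred to the other observers' facts, and the remaining three cannot. The transfer uses the postulate of \emph{cross-perspective links} \cite{AR}: whoever reads an observer's record obtains that observer's outcome, provided the information in the record has not been destroyed. Here we strengthen the argument so that Wigner has no choice of context to make. We then find the exact limit up to which links are consistent with the Born rule, and we extend the consistency result of \cite{CDR} to all finite protocols with imperfect records.

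Earlier no-go theorems of this kind use further premises, such as locality and free choice \cite{Bong,Walleghem,GHZLF}, the Born rule for correlations that nobody observes \cite{Leegwater,OB}, or two-time probabilities that are linear in the state \cite{Guerin}. We use none of these. In the other direction, the models of Bell \cite{Bell} and Aaronson \cite{Aaronson} show that exactly conserved variables can keep their values. Aaronson also proves stability under perturbations that shrink with the dimension of the Hilbert space. Our bounds do not depend on the dimension. The objection that links turn relative facts into hidden variables \cite{MZ} is a separate matter, which we do not address.

The scenario is the following. A friend $A$ measures $n$ systems $S_1,\dots,S_n$, each in a fixed basis, and stores the outcomes $\cA=(\cA_1,\dots,\cA_n)$ in memory cells $M_1,\dots,M_n$. Relative to Wigner, $W$, this is a unitary process that leaves the laboratory in the state
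\begin{equation}
\ket\psi=\sum_z\psi(z)\ket{z_1}\cdots\ket{z_n},\qquad \ket{z_i}\equiv\ket{z_i}_{S_i}\ket{z_i}_{M_i},
\end{equation}
where the $\psi(z)$ are the amplitudes in which the systems were prepared. The laboratory evolves for a unit of time. Wigner then reads every cell in its pointer basis and obtains $\cA^W=(\cA_1^W,\dots,\cA_n^W)$. We say that \emph{link $i$ holds} if $\cA_i^W=\cA_i$. Each of the two lists consists of facts relative to a single observer, so RQM applies the Born rule to each. Beyond this we assume only that the lists can be compared, as the postulate presupposes. When we define a Hamiltonian on the span of some of the vectors $\ket z$, it is understood to vanish on the orthogonal complement.

Let us begin with three records, with values $\pm1$ and pointer observables $Z_i$. Take the GHZ state \cite{GHZ} and the Hamiltonian
\begin{equation}
\ket\psi=\frac{\ket{{+}{+}{+}}+\ket{{-}{-}{-}}}{\sqrt2},\qquad
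H=\frac\pi2J,\qquad J=\frac{X_1+X_2+X_3-X_1X_2X_3}{2},
\end{equation}
where $X\ket\pm=\pm\ket\pm$ and $Z\ket\pm=\ket\mp$. The operator $J$ is the majority of the three signs $X_i$, so the evolution is $e^{-iH}=-iJ$. It reverses the relative sign in $\ket\psi$, and the Born rule gives with certainty
\begin{eqnarray}
(\mathrm{i})&:&\quad \cA_1\cA_2\cA_3=1,\nonumber\\
(\mathrm{ii})&:&\quad \cA_1^W\cA_2^W\cA_3^W=-1.\nonumber
\end{eqnarray}
Wigner can check (i) before the evolution by measuring $Z_1Z_2Z_3$, which leaves $\ket\psi$ unchanged. He checks (ii) in the same run.

Now $Z_i$ reverses only one of three equal signs, which does not affect their majority. Hence $JZ_i\ket\psi=Z_iJ\ket\psi$. If Wigner tests any one record, by reading it both before and after the evolution, the two readings are certain to agree. By this standard the information in each record is preserved, and the postulate yields
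\begin{eqnarray}
(\mathrm{iii})&:&\quad \cA_i^W=\cA_i\qquad(i=1,2,3),\nonumber
\end{eqnarray}
which contradicts (i) and (ii). A similar failure of the product rule for separately certain statements is known in post-selected systems \cite{Vaidman}. No post-selection occurs here.

A natural response is that $J$ would damage the records in other states. Adlam and Rovelli regard the destruction of information as a matter of degree, to be assessed relative to an observer and quantified through non-commutativity \cite{AR}. Let us therefore impose two standards together, one for the actual state and one for all states.

A \emph{protocol} consists of $n$ commuting projective measurements $\{P^i_a\}_a$ on a finite-dimensional space (the records), a unit vector $\ket\psi$, and a piecewise continuous Hamiltonian $H(t)$, $0\le t\le1$, with propagator $U(t)$. The space may include an environment. Write $\ket{\psi_t}=U(t)\ket\psi$, $P_z=\prod_iP^i_{z_i}$ and $p_t(z)=\|P_z\ket{\psi_t}\|^2$. We identify a function $g$ of the list $z$ with the operator $\sum_zg(z)P_z$. An \emph{account} of the protocol is any joint distribution of $(\cA,\cA^W)$ with marginals $p_0$ and $p_1$.

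We call the protocol \emph{$r$-intact} if
\begin{equation}\label{intact}
U(t)\,g\ket\psi=g\,U(t)\ket\psi
\end{equation}
for all $t$ and all functions $g$ of at most $r$ records. Equivalently, any $r$ records that Wigner reads at the start are certain to show the same values when he next reads them. Every protocol is $0$-intact, and the example above is $1$-intact. We define the \emph{disturbance} of record $i$ as
\begin{equation}\label{theta}
\Theta_i=\int_0^1\|H(t)-E_iH(t)\|\,dt,\qquad E_iK=\sum_aP^i_aKP^i_a ,
\end{equation}
with the operator norm. It does not depend on the state, and it vanishes when the Hamiltonian commutes with the record. We shall see that, for $\Theta_i\le\pi/2$ and in any state, a yes/no question about record $i$ changes its answer with probability at most $\sin^2\Theta_i$. The maps $E_i$ commute and do not increase the norm. We write $E_R=\prod_{i\in R}E_i$.

Our main result is the following.

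\medskip\noindent
(I) \emph{Let $1\le m\le n$, $r\ge0$ and $\Theta\ge0$. For each protocol, maximise over accounts the probability that at least $m$ links hold. Let $\mathcal P$ be the infimum of this maximum over all $r$-intact protocols with $n$ records and all $\Theta_i\le\Theta$. Then}
\begin{equation}\label{main}
\mathcal P=\begin{cases}
1&\text{if }m\le2r,\\[2pt]
1-\sin\min\{(m-r)\Theta,\ \pi/2\}&\text{if }m>2r.
\end{cases}
\end{equation}
\emph{This probability can be guaranteed for any $m$ links named in advance. If $m>2r$ and $(m-r)\Theta>\pi/2$, the value $0$ is attained, and it is enforced by two constraints that Wigner can verify with certainty in the same run.}
\medskip

The right-hand side of \eqref{main} does not contain $n$. Take, for instance, $r=100$ and $\Theta=0.01$. There is then a protocol with a million records in which no more than $257$ links ever hold.

Let us first show that the probability \eqref{main} can always be achieved. Fix a set $T$ of $m$ records, and let $\Delta$ be the total variation distance between the marginals of $p_0$ and $p_1$ on $T$. These marginals can be coupled so that they agree with probability $1-\Delta$. Drawing the remaining entries from their conditional distributions gives an account. It therefore suffices to bound $\Delta$.

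If $m\le2r$, split $T$ into two sets of at most $r$ records, and let $P$ and $P'$ project on given values for the two sets. By \eqref{intact}, the vectors $P\ket{\psi_t}$ and $P'\ket{\psi_t}$ both evolve under $U(t)$. Their inner product is thus constant, and it is the joint probability of the given values. Hence $\Delta=0$.

For $m>2r$ we use the argument of Mandelstam and Tamm \cite{MT}. Let $Q$ be a projector, let $p=\langle\psi_t|Q\ket{\psi_t}$, and suppose that $\dot p=i\langle\psi_t|[K,Q]\ket{\psi_t}$ for some Hermitian $K(t)$. Since $[K,Q]=(1-Q)KQ-QK(1-Q)$, we have $|\dot p|\le2\|K\|\sqrt{p(1-p)}$. The continuous function $\arcsin\sqrt p$ therefore moves at speed at most $\|K\|$ wherever $0<p<1$, and changes by at most $\int\|K\|\,dt$. Using $\sin^2x-\sin^2y=\sin(x-y)\sin(x+y)$, we obtain
\begin{equation}\label{speed}
|p(1)-p(0)|\le\sin\min\Big\{\int_0^1\|K\|\,dt,\ \frac\pi2\Big\}.
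\end{equation}
When $Q$ is a function of record $i$ we may take $K=H-E_iH$. Starting from $p(0)=0$, the bound on $\arcsin\sqrt p$ then gives the interpretation of $\Theta_i$ stated above.

Now let $Q$ be any projector that is a function of the records in $T$. Choose $R\subset T$ with $|R|=r$, and write
\begin{equation}
H=E_TH+(H-E_RH)+K,\qquad K=E_R(H-E_{T\setminus R}H).
\end{equation}
The first term commutes with $Q$. Differentiating \eqref{intact} gives $Hg\ket{\psi_t}=gH\ket{\psi_t}$ for functions $g$ of the records in $R$. So the second term, which is Hermitian, annihilates $\ket{\psi_t}$. Neither term contributes to $\dot p$. Applying the maps $E_i$ one at a time gives $\|K\|\le\sum_{i\in T\setminus R}\|H-E_iH\|$, whose integral is at most $(m-r)\Theta$. Since $\Delta$ is the maximum over $Q$ of the left-hand side of \eqref{speed}, $\mathcal P$ is at least the value in \eqref{main}.

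Let us turn to the protocols that attain this bound. Take a set $\cC$ of lists and a function $\Phi:\cC\to\{\pm1\}$. To each function $g$ on $\cC$ associate the vector $\ket g=|\cC|^{-1/2}\sum_{z\in\cC}g(z)\ket z$. The space of these vectors is invariant under every $P^i_a$, so we can compute the norms in \eqref{theta} within it.

Let $\Pi_j$ project on the span of the functions of at most $j$ entries. Let $\Pi^i_j$ project on the span of the functions of entry $i$ and at most $j-1$ other entries, with $\Pi^i_0=\Pi_{-1}=0$. For an integer $\ell>r$, put
\begin{equation}
G=\sum_{j=r}^{\ell-1}\Pi_j,\qquad B_i=\sum_{j=r}^{\ell-1}(\Pi_j-\Pi^i_j).
\end{equation}
Since $\Pi_{j-1}\le\Pi^i_j\le\Pi_j$, the terms of $B_i$ are mutually orthogonal projectors, and $B_i$ is a projector. The range of $\Pi^i_j$ is invariant under the $P^i_a$, so $E_i\Pi^i_j=\Pi^i_j$ and
\begin{equation}\label{belovs}
G-E_iG=B_i-E_iB_i .
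\end{equation}
We borrow this use of nested projectors from Belovs \cite{Belovs}, who builds with them adversary matrices for quantum query complexity \cite{HLS}. Here they will generate a motion.

Assume that
\begin{equation}\label{hyp}
\Pi_r\Phi\Pi_r=0,
\end{equation}
and define, for $\gamma>0$,
\begin{equation}
N=\Phi\Pi_r\Phi,\qquad G'=(1-N)G(1-N),\qquad H=i\gamma[\Phi,G'],\qquad\omega=(\ell-r)\gamma .
\end{equation}
If $g$ depends on at most $r$ entries, then $N\ket g=0$ and $N\Phi\ket g=\Phi\ket g$. It follows that $G'\ket g=(\ell-r)\ket g$ and $G'\Phi\ket g=0$. Thus $H\ket g=i\omega\Phi\ket g$ and $H\Phi\ket g=-i\omega\ket g$, which integrate to
\begin{equation}\label{rotation}
U(t)(\cos\alpha+\Phi\sin\alpha)\ket g=\big(\cos(\alpha+\omega t)+\Phi\sin(\alpha+\omega t)\big)\ket g .
\end{equation}
Choose $\ket\psi=(\cos\alpha+\Phi\sin\alpha)\ket{\mathbf 1}$, where $\alpha=-\omega/2$ and $\mathbf 1$ is the constant function. This is a unit vector by \eqref{hyp}, and \eqref{rotation} shows that the protocol is $r$-intact. Both lists lie in $\cC$ with certainty. The probability of $\Phi=1$ goes from $(1-\sin\omega)/2$ to $(1+\sin\omega)/2$. In every account, therefore,
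\begin{equation}\label{differ}
\Pr[\Phi(\cA)\ne\Phi(\cA^W)]\ge\sin\omega .
\end{equation}
For $\omega=\pi/2$ we have, with certainty,
\begin{eqnarray}
(\mathrm{i'})&:&\quad \cA\in\cC\ \text{ and }\ \Phi(\cA)=-1,\nonumber\\
(\mathrm{ii'})&:&\quad \cA^W\in\cC\ \text{ and }\ \Phi(\cA^W)=1.\nonumber
\end{eqnarray}
As before, Wigner can check (i$'$) without changing the state, and (ii$'$) in the same run.

It remains to bound the disturbance. Put
\begin{equation}
\beta=\max_i\|E_iB_i\|\le1,\qquad\delta=\|\Pi_{\ell-1}\Phi\Pi_r\| .
\end{equation}
Because $\Phi$ commutes with the records, $H-E_iH=i\gamma[\Phi,G'-E_iG']$. Because $\Phi$ is unitary, $0\le K\le c$ implies $\|[\Phi,K]\|=\|[\Phi,K-c/2]\|\le c$. So \eqref{belovs} gives $\|[\Phi,G-E_iG]\|\le1+\beta$. Moreover $G-G'=NG+(1-N)GN$ has norm at most $2\|G\Phi\Pi_r\|\le2\ell\delta$. Applying $1-E_i$ and taking the commutator with $\Phi$ each cost at most a factor $2$. Hence
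\begin{equation}\label{cost}
\Theta_i\le\gamma\,(1+\beta+8\ell\delta).
\end{equation}

We now choose $\cC$ and $\Phi$ so that $\beta$ and $\delta$ are as small as we like. Let $\ell=m>2r$. Take the field $\F_q$, with $q=2^s\ge n$ and $s$ odd, and distinct elements $x_1,\dots,x_n$ of it. Let $\cC$ be the Reed--Solomon code \cite{MS}
\begin{equation}
\cC=\{(f(x_1),\dots,f(x_n)):\ f\in\F_q[x],\ \deg f<m\}.
\end{equation}
Two different lists in $\cC$ agree in at most $m-1$ places. Consider the linear functionals $e_i(f)=f(x_i)$, and let $\tau(f)$ be the coefficient of $x^{m-1}$. The records are shares of the secret $\tau$, as in Shamir's scheme \cite{Shamir}. Let $V_R$ be the span of the $e_i$ with $i\in R$. For $|R|\le m-1$,
\begin{equation}\label{indep}
\tau\notin V_R,\qquad e_i\notin V_R\quad\text{if }i\notin R.
\end{equation}
Indeed, every element of $V_R$ vanishes on $f_R=\prod_{j\in R}(x-x_j)$ and on $x^{m-1-|R|}f_R$. But $e_i$ is nonzero on the first polynomial, and $\tau$ on the second.

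The characters $\chi_\sigma=(-1)^{\operatorname{Tr}\sigma}$ form an orthonormal basis, where $\sigma$ runs over the linear functionals on $\cC$ and $\operatorname{Tr}:\F_q\to\F_2$ is the field trace. Those with $\sigma\in V_R$ span the functions of the entries in $R$. All the $\Pi_j$, $\Pi^i_j$ and $B_i$ are therefore diagonal in this basis.

A character in the range of $B_i$ has $\sigma\in V_R$ for some $R$ with $|R|\le m-1$ and $i\notin R$. By \eqref{indep}, a line $\sigma+\F_qe_i$ meets each such $V_R$ at most once, so it contains at most $2^n$ of these characters. The map $E_i$ is the average over $\lambda\in\F_q$ of conjugation by $\chi_{\lambda e_i}$, and it averages the diagonal entries of $B_i$ along these lines. Thus $\beta\le2^n/q$.

Write $y\in\F_q$ in binary coordinates $y_1,\dots,y_s$, and set
\begin{equation}
\Phi=\varepsilon(\tau),\qquad
\varepsilon(y)=(-1)^{y_1y_2+\dots+y_{s-2}y_{s-1}+y_s}=\sum_{\lambda\in\F_q}\hat\varepsilon(\lambda)(-1)^{\operatorname{Tr}\lambda y}.
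\end{equation}
Each coefficient $\hat\varepsilon(\lambda)$ factorises. Every pair of bits gives a factor $\pm1/2$. The last bit gives $0$ or $1$, and gives $0$ when $\lambda=0$. Hence $\hat\varepsilon(0)=0$, $|\hat\varepsilon(\lambda)|\le\sqrt{2/q}$, and
\begin{equation}
\Phi\ket{\chi_\sigma}=\sum_{\lambda\ne0}\hat\varepsilon(\lambda)\ket{\chi_{\sigma+\lambda\tau}}.
\end{equation}
A nonzero entry of $\Pi_r\Phi\Pi_r$ would put $\tau$ in some $V_R$ with $|R|\le2r\le m-1$. This is excluded by \eqref{indep}, so \eqref{hyp} holds. Also, a line $\sigma+\F_q\tau$ meets each $V_R$ with $|R|\le m-1$ at most once. Every row and column of $\Pi_{m-1}\Phi\Pi_r$ thus has at most $2^n$ nonzero entries, and $\delta\le2^n\sqrt{2/q}$.

By \eqref{cost}, any $\gamma<\Theta$ gives $\Theta_i\le\Theta$ once $q$ is large enough. By \eqref{differ}, the probability that at least $m$ links hold is then at most $1-\sin[(m-r)\gamma]$. If $(m-r)\Theta>\pi/2$, we take $(m-r)\gamma=\pi/2$. Otherwise we let $\gamma$ increase to $\Theta$, the case $\Theta=0$ being trivial. This completes the proof of (I).

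These records have many values. The same construction also applies to single bits.

\medskip\noindent
(II) \emph{For every $0<\eta<1/2$ there is $c>0$ such that, for all large $n$, some $\lfloor cn\rfloor$-intact protocol with $n$ two-valued records has all $\Theta_i\le1/(cn)$, while fewer than $(1/2+\eta)n$ links hold in every run.}
\medskip

Reading such a memory is then hardly better than tossing coins. The fraction $1/2$ is optimal: for $r\ge1$ each record keeps its distribution, so even independent lists agree on average in at least half the places.

To prove (II), let $h$ be the binary entropy, and recall that $\sum_{j\le bn}\binom nj\le2^{nh(b)}$ for $b\le1/2$ \cite{MS}. Choose $0<b<1/2$ with $h(b)+h(1/2-\eta)<1$, and put $d=\lfloor bn\rfloor$ and $\kappa=\lfloor nh(b)\rfloor+1$. As in Varshamov's argument, we can pick $u_1,\dots,u_n\in\F_2^\kappa$ in turn so that none is a sum of fewer than $d$ earlier ones. Any $d$ of them are linearly independent. Any $d$ entries of a random word of $C=\{(u_1\cdot y,\dots,u_n\cdot y):y\in\F_2^\kappa\}$ are therefore uniformly distributed. For large $n$, the Hamming balls of radius $(1/2-\eta)n$ about the words of $C$ contain fewer than $2^n$ points in total. Take $v$ outside them.

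Let $\cC=C\cup(C+v)$, with $\Phi=-1$ on $C$ and $\Phi=1$ on $C+v$. Then $\Phi$ is orthogonal to every function of $d$ entries. With $r=\lfloor d/3\rfloor$ and $\ell=d-r+1$, condition \eqref{hyp} holds and $\delta=0$. For $\omega=\pi/2$, \eqref{cost} gives $\Theta_i\le2\gamma\le3\pi/d$. Constraints (i$'$) and (ii$'$) force the lists to differ in more than $(1/2-\eta)n$ places. This proves (II), with $c=b/10$.

Here one might object: are the links not simply further constraints, which Wigner has failed to test? Had he read all the records at the start, he would have changed the state and lost the certainty of (ii$'$). Can the reply of \cite{CDR} not be given once more?

It cannot, because the postulate is not conditional on such a test. Its purpose is to identify Wigner's \emph{first} reading with the friend's outcome, and this is how it is used in \cite{CDR}. A version confined to records that he has already read would only compare two of his own facts. What has to be restricted is the proviso about preserved information.

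There is a restriction that suffices. Say that a protocol \emph{changes at most $k$ records at once} if $P_zH(t)P_{z'}=0$ whenever $z$ and $z'$ differ in more than $k$ places. This holds for any sum of terms that each act on at most $k$ memory cells, and it always holds with $k=n$. Let $\Theta_i(t,t')$ be the integral in \eqref{theta} taken from $t$ to $t'$.

\medskip\noindent
(III) \emph{Suppose that a protocol changes at most $k$ records at once. For any finite set of times there is a joint distribution of lists $z(t)$, with the Born distribution $p_t$ at each time, such that for every record $i$ and every pair $t<t'$ of these times}
\begin{equation}\label{fewbody}
\Pr[z_i(t)\ne z_i(t')]\le k\,\Theta_i(t,t').
\end{equation}

It is enough to treat two consecutive times. The resulting couplings can be joined into a Markov chain, and \eqref{fewbody} then follows from the union bound. By the minimax theorem, it is enough to find, for each choice of weights $w_i\ge0$, a coupling with
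\begin{equation}\label{weighted}
\sum_iw_i\Pr[z_i(t)\ne z_i(t')]\le k\sum_iw_i\Theta_i(t,t').
\end{equation}
This is a speed limit for a transport distance; see \cite{Hamazaki,VuSaito} for others. By Kantorovich--Rubinstein duality \cite{Villani}, the least value of the left-hand side is the greatest change in the mean of a real function $\varphi$ obeying $|\varphi(z)-\varphi(z')|\le\sum_{i:z_i\ne z'_i}w_i$. That change is at most $\int_t^{t'}\|[\varphi,H]\|$.

Number the records so that $w_1\ge\dots\ge w_n$, and write
\begin{equation}
H=E_1\cdots E_nH+\sum_{j=1}^nH_j,\qquad H_j=E_1\cdots E_{j-1}(H-E_jH).
\end{equation}
The first term commutes with $\varphi$, and $\|H_j\|\le\|H-E_jH\|$. If $P_zH_jP_{z'}\ne0$, then $z$ and $z'$ agree in their first $j-1$ entries and differ in at most $k$ entries. In that case $|\varphi(z)-\varphi(z')|\le kw_j$. For unit vectors $\xi$ and $\zeta$, the function
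\begin{equation}
u(x)=\langle\xi|e^{ix\varphi}H_je^{-ix\varphi}\ket\zeta
\end{equation}
is therefore a finite sum of exponentials with frequencies in $[-kw_j,kw_j]$. Bernstein's inequality \cite{Boas} states that such a sum satisfies $|u'(0)|\le kw_j\sup_{x\in\mathbb R}|u(x)|$. As $|u|\le\|H_j\|$, we get $\|[\varphi,H_j]\|\le kw_j\|H-E_jH\|$. Summing over $j$ and integrating gives \eqref{weighted}, and with it (III).

The factor $k$ is optimal to within a factor of $4$. Take the Reed--Solomon protocol with $n=k$, $r=0$ and $m=\lceil k/2\rceil$. By \eqref{differ}, in every account some link fails with probability at least $(k-m+1)\sin(m\gamma)/k$. For small $\gamma$ and large $q$ this exceeds $k\max_i\Theta_i/4$. We have not determined the best constant.

To recover the conclusion of \cite{CDR}, count the pointers of all observers, including Wigner's, among the records. When a reading is completed, the Born rule makes the reader's pointer agree with the record being read. By \eqref{fewbody}, a record that has commuted with the dynamics since it was made still has its original value, whatever has been done to the other records. No finite arrangement of measurements, reversals and adaptive choices can therefore set such links against the Born rule for facts that are actually compared. This exact case is in substance that of \cite{Bell,Aaronson}. What (III) adds is a tolerance for imperfect records which, for fixed $k$, is independent of their number and size.

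This tolerance refers to the accumulated quantity \eqref{theta}, and it cannot be inferred from tests of the individual records. To see this, regard the laboratory in (I) or (II) as a collection of qubits. The Pauli operators on at most two qubits generate the full unitary Lie algebra. By the Chow--Rashevskii theorem \cite{Montgomery}, for each $\eta>0$ the products of their exponentials with total angle at most $\eta/2$ fill a neighbourhood of the identity. Choose $L$ so large that $e^{-iH/L}$ lies in this neighbourhood and $\|H\|/L\le\eta/2$, and repeat the corresponding product $L$ times. The resulting two-body evolution $\tilde U$ satisfies $\tilde U(1)=U(1)$ and $\|\tilde U(t)-U(t)\|\le\eta$ throughout. At every time, a test of $r$ records fails with probability at most $\eta^2$. A test of record $i$ fails, in any state, with probability at most $(\Theta_i+\eta)^2$, where $\Theta_i$ refers to the original protocol. Yet the links fail exactly as before, so by (III) the accumulated disturbance under $\tilde U$ cannot be small for all records.

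Let us finally return to the two attitudes towards relative facts distinguished in \cite{CDR}. On the first, the facts of all observers together are part of reality, and cross-perspective links tie them to one another. Its known price is the rejection of another premise of the Local Friendliness theorem \cite{Bong}. Results (I) and (II) show a further price, which neither nonlocality nor retrocausality removes. A memory can pass every test on a few of its records, and have each record almost undisturbed in every state, and still misreport what its owner saw. Result (III) supplies a consistent version of the postulate, in which the reliability of a record depends on the form of the interactions that act on it. On the second attitude, statements are meaningful only relative to a system, and the friend's list cannot be compared with Wigner's. Our argument leaves this position untouched, since it makes no promise that reading a record reveals what the friend saw.

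\medskip
\centerline{***}

\end{document}
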